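\documentclass[reqno,a4paper]{amsart}
\usepackage{amssymb}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{notation}{Notation}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Imag}{Im}

\begin{document}
\title[A Short Derivation of the 3D NLS with a Quadratic Trap]{A Short Derivation of the 3D Cubic Nonlinear Schr\"odinger Equation with a Quadratic Trap}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of X.~Chen's theorem that the 3D cubic NLS with a quadratic trap governs $N$ bosons with pair interaction $N^{3\beta-1}V(N^\beta x)$, for all asymptotically factorized data with bounded energy per particle. The proof is a Gronwall inequality for the fraction of particles outside the condensate, closed by a linear smoothing estimate for a pair of such particles. It uses no hierarchy, board game or de Finetti theorem. It covers $\beta\in(0,1/3)$, which contains the original range $(0,2/7]$, and needs no smoothness of $V$.
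\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The standard model for a Bose--Einstein condensate in a harmonic trap is the cubic nonlinear Schr\"odinger equation (NLS)
\begin{equation}\label{eq:NLS}
i\partial_t\phi=h\phi+b_0|\phi|^2\phi\ \text{ in }\R^{3+1},\qquad \phi(0)=\phi_0,
\end{equation}
where $h=-\frac12\triangle+\frac12\omega^2|x|^2$ and $\omega\geqslant0$. The gas itself obeys a linear equation. Its state is a function $\psi_N(t)\in L^2(\R^{3N})$, symmetric in $x_1,\dots,x_N\in\R^3$, which solves
\begin{equation}\label{eq:Nbody}
i\partial_t\psi_N=H_N\psi_N,\qquad
H_N=\sum_{j=1}^Nh_j+\frac1N\sum_{1\leqslant i<j\leqslant N}V_N(x_i-x_j).
\end{equation}
Here $V_N(x)=N^{3\beta}V(N^\beta x)$, and a subscript $j$ on a one-particle operator means that it acts in $x_j$. The two descriptions are compared through the marginal densities
\[
\gamma_N^{(k)}(t)=\Tr_{k+1,\dots,N}|\psi_N(t)\rangle\langle\psi_N(t)|.
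\]
In an experiment one prepares a condensate and then changes the trap. The problem is to show that the gas stays condensed and that the condensate follows \eqref{eq:NLS}. We prove the following.

\begin{theorem}[Main Theorem]\label{thm:main}
Let $\beta\in(0,1/3)$, let $V\in L^1(\R^3)\cap L^\infty(\R^3)$ be even and nonnegative, and put $b_0=\int V$. Suppose that the symmetric solutions $\psi_N$ of \eqref{eq:Nbody} satisfy
\begin{itemize}
\item[(a)] $\|\psi_N(0)\|_{L^2}=1$;
\item[(b)] $\Tr\big|\gamma_N^{(1)}(0)-|\phi_0\rangle\langle\phi_0|\big|\to0$ for some $\phi_0\in H^1(\R^3)$;
\item[(c)] $E:=\sup_NN^{-1}\langle\psi_N(0),H_N\psi_N(0)\rangle<\infty$.
\end{itemize}
Let $\phi$ be the solution of \eqref{eq:NLS}. Then, for every $k\geqslant1$ and $T>0$,
\[
\lim_{N\to\infty}\ \sup_{0\leqslant t\leqslant T}\Tr\Big|\gamma_N^{(k)}(t)-|\phi(t)\rangle\langle\phi(t)|^{\otimes k}\Big|=0.
\]
\end{theorem}

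This contains the main theorem of X.~Chen \cite[Theorem 1]{Chen}, in which $\beta\in(0,2/7]$ and $V$ is also spherically symmetric and in $H^2\cap W^{2,\infty}$.

For $\omega=0$ the derivation is due to Erd\H{o}s, Schlein and Yau \cite{ESY,ESY2}, building on their work with Elgart \cite{EESY}. They bound Sobolev norms of all the marginals by powers of $H_N$, extract limit points, show that these solve the Gross--Pitaevskii hierarchy, and prove uniqueness for that hierarchy with Feynman graphs. Klainerman and Machedon \cite{KM} replaced the graphs by a board game, assuming a space-time bound. That bound was verified by T.~Chen and Pavlovi\'c \cite{CP} for $\beta<1/4$, by X.~Chen \cite{Chen} for $\beta\leqslant2/7$ with the trap, and by X.~Chen and Holmer \cite{CH1} for $\beta<1$ without it.

The uniqueness step has since been shortened. T.~Chen, Hainzl, Pavlovi\'c and Seiringer \cite{CHPS} removed the space-time bound by combining the board game with the quantum de Finetti theorem. Ammari, Liard and Rouffort \cite{ALR} replaced the board game by the theory of Liouville equations in infinite dimensions. In both cases the energy estimates, the compactness argument and the passage to the limit are still needed for a derivation. X.~Chen and Holmer \cite{CH2} avoid compactness and obtain rates for $\omega=0$. They use the board game and assume that the initial marginals converge in $H^1$.

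\subsection{Comparison with Pickl \cite{P3}}

The argument closest to ours is Pickl's counting method \cite{P1,P2,P3}. Let $q$ be the projection onto the orthogonal complement of $\phi(t)$. In its basic form, the method seeks a Gronwall inequality for $\alpha=\|q_1\psi_N\|^2$. When $\beta>0$ the obstacle is a term in $\alpha'$ which contains three factors of $q$.

In \cite{P3} this term is controlled through the smallness of $\|\nabla_1q_1\psi_N\|$. That result reaches $\beta=1$. It requires $\phi\in H^2$, and it requires the energy per particle to converge, with a rate, to the NLS energy of $\phi_0$. The variant in \cite{P2} needs a power rate in (b) instead. Hypotheses (a)--(c) give none of this. For example, they allow $\psi_N(0)=f_N^{\otimes N}$, where $f_N$ is bounded in the energy space, tends to $\phi_0$ arbitrarily slowly in $L^2$, and has $\liminf\|\nabla f_N\|>\|\nabla\phi_0\|$.

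We use dispersion to control the term with three $q$'s. The function $q_1q_2\psi_N$ has two small factors, and a derivative or the field of the other particles can spoil only one of them at a time. After an energy cutoff, its energy norm and the forcing term in its equation are therefore both $O(\alpha^{1/2})+o(1)$. A linear smoothing estimate in $x_1-x_2$ then bounds the time integral of its interaction energy linearly in $\alpha$, and the Gronwall inequality closes.

Several ingredients are borrowed. The energy cutoff, and its comparison with the cutoff for fewer particles, come from \cite{ESY,ESY2}. The decomposition in Section~\ref{sec:count} and the treatment of its first three terms are Pickl's. Lemma~\ref{lem:smoothing} is a version of the Morawetz estimate \cite{LS}, and its use in a relative coordinate is the interaction Morawetz idea of \cite{CKSTT}. Grillakis and Margetis \cite{GM} proved such an estimate for $\psi_N$ itself, for radially decreasing $V$ and no trap. To our knowledge, the new points are the application to $q_1q_2\psi_N$ (Theorem~\ref{thm:spacetime}) and the bound on the forcing term which makes it possible (Proposition~\ref{prop:field}).

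Apart from textbook analysis, the only result we quote without proof is the well-posedness of the one-particle equation \eqref{eq:NLS}.

\subsection{The Anisotropic Version of the Main Theorem}

The next statement contains \cite[Theorem 3]{Chen}.

\begin{theorem}\label{thm:aniso}
Theorem~\ref{thm:main} holds with $h=-\frac12\triangle+w$, where $w(x)=\frac12x\cdot Qx$ and $Q$ is any real symmetric positive semidefinite $3\times3$ matrix.
\end{theorem}

The proof is the same, so we work with this $h$ from now on.

\section{Proof of the Main Theorem (Theorem \ref{thm:main})}

We write $\|\cdot\|$ for $L^2$ norms and operator norms, and $\|\cdot\|_r$ for the norm of $L^r(\R^3)$. Inner products are linear in the second argument. Put $S=(1+h)^{1/2}$, and let $\Sigma$ be its domain, with the norm
\[
\|Sf\|^2=\|f\|^2+\tfrac12\|\nabla f\|^2+\|w^{1/2}f\|^2 .
\]

\begin{lemma}[{\cite[Theorem 4.2]{Carles}}]\label{lem:NLS}
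If $b_0\geqslant0$ and $\phi_0\in\Sigma$, then \eqref{eq:NLS} has a unique solution $\phi\in C(\R;\Sigma)$ such that $\phi,\ \phi\nabla w,\ \nabla\phi\in L^{8/3}_{\mathrm{loc}}(\R;L^4(\R^3))$.
\end{lemma}

The space used in \cite{Carles} is $\{f\in H^1:f\nabla w\in L^2\}$. It equals $\Sigma$ because $|\nabla w|^2$ and $w$ are comparable.

By (a) and (b), $\|\phi_0\|=1$. By (b), (c), symmetry and $V\geqslant0$, for every $n$,
\[
\langle\phi_0,\min(h,n)\phi_0\rangle=\lim_{N\to\infty}\Tr\big(\min(h,n)\gamma_N^{(1)}(0)\big)\leqslant E .
\]
Hence $\phi_0\in\Sigma$ and Lemma~\ref{lem:NLS} applies. The mass $\|\phi(t)\|=1$ is conserved. Since $W^{1,4}(\R^3)\subset L^\infty(\R^3)$,
\begin{equation}\label{eq:m}
m(t):=1+\|\phi(t)\|_\infty\quad\text{belongs to }L^2(0,T).
\end{equation}
Let $p=|\phi(t)\rangle\langle\phi(t)|$ and $q=1-p$.

Fix $K\geqslant1$ and $\chi\in C_c^\infty(\R)$ with $0\leqslant\chi\leqslant1$, $\chi=1$ on $[0,K]$ and $\chi=0$ on $[2K,\infty)$. From now on we set
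\[
\Psi(t)=\chi(H_N/N)\psi_N(t),\qquad \alpha(t)=\|q_1\Psi(t)\|^2 .
\]
Then $\Psi$ is a symmetric solution of \eqref{eq:Nbody} with $\|\Psi\|\leqslant1$ and $\|H_N\Psi\|\leqslant2KN$. We deduce the main theorem from its version for $\Psi$.

\begin{theorem}\label{thm:cutoff}
For all fixed $K$ and $T$, we have $\sup_{0\leqslant t\leqslant T}\alpha(t)\to0$ as $N\to\infty$.
\end{theorem}

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:aniso}]
Since $(1-\chi(\lambda))^2\leqslant\lambda/K$ for $\lambda\geqslant0$, we have $\|\psi_N(t)-\Psi(t)\|^2\leqslant E/K$. Letting $N\to\infty$ and then $K\to\infty$, Theorem~\ref{thm:cutoff} gives $\sup_{[0,T]}\|q_1\psi_N\|\to0$.

Let $P=p_1\cdots p_k$ and $\delta=\|(1-P)\psi_N\|$. From $1-P\leqslant q_1+\dots+q_k$ we get $\delta\leqslant\sqrt k\,\|q_1\psi_N\|$. The operators $|\psi_N\rangle\langle\psi_N|$ and $|P\psi_N\rangle\langle P\psi_N|$ differ by at most $2\delta$ in trace norm, and the $k$-particle marginal of the second is $(1-\delta^2)p^{\otimes k}$. Partial traces do not increase the trace norm, so
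\[
\Tr\big|\gamma_N^{(k)}-p^{\otimes k}\big|\leqslant2\delta+\delta^2\leqslant3\sqrt k\,\|q_1\psi_N\|. \qedhere
\]
\end{proof}

\begin{notation}
In the rest of the paper $K$ and $T$ are fixed, $t\in[0,T]$ and $N\geqslant3$. Constants $C$ are independent of $N$ and $t$. The symbol $o(1)$ denotes a quantity which tends to $0$ as $N\to\infty$, uniformly in $t$. We write $V_{ij}=V_N(x_i-x_j)$.
\end{notation}

\section{Energy Estimates}\label{sec:energy}

We separate particles $1$ and $2$ from the rest. The Hamiltonian of the remaining particles, and the field which they create, are
\[
H'=\sum_{j=3}^Nh_j+\frac1N\sum_{3\leqslant i<j\leqslant N}V_{ij},\qquad
W(x)=\frac1N\sum_{j=3}^NV_N(x-x_j).
\]
Thus, on $L^2(\R^{3N})$,
\[
H_N=H_0+B,\qquad H_0=h_1+h_2+H',\qquad B=W(x_1)+W(x_2)+N^{-1}V_{12}.
\]
Because $\beta<1/3$,
\begin{equation}\label{eq:B}
N^{-1}\|B\|\leqslant2N^{-1}\|V_N\|_\infty=2N^{3\beta-1}\|V\|_\infty=o(1).
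\end{equation}
Let $\Pi$ be the spectral projection of $H'/N$ onto $[0,2K]$. It commutes with $H_0$ and with every operator acting only in $x_1,x_2$.

\begin{proposition}\label{prop:energy}
We have
\begin{equation}\label{eq:energy}
\|(1-\Pi)\Psi\|=o(1),\qquad \alpha(0)=o(1),\qquad \|S_1q_2\Psi\|^2\leqslant C\alpha+o(1).
\end{equation}
\end{proposition}

\begin{proof}
Duhamel's formula gives $\|e^{isH_N/N}-e^{isH_0/N}\|\leqslant|s|\,\|B\|/N$. Moreover, $e^{isH_0/N}=e^{isH'/N}e^{is(h_1+h_2)/N}$. Using $|e^{i\theta}-1|^2\leqslant2|\theta|$ and $\langle\psi_N,(h_1+h_2)\psi_N\rangle\leqslant2E$, we obtain
\[
\big\|(e^{isH_N/N}-e^{isH'/N})\psi_N(t)\big\|\leqslant|s|\,\|B\|/N+2(E|s|/N)^{1/2}.
\]
Integrate against the Schwartz function $\widehat\chi(s)$. By \eqref{eq:B},
\[
\|\Psi(t)-\chi(H'/N)\psi_N(t)\|=o(1).
\]
The first claim follows since $(1-\Pi)\chi(H'/N)=0$. The second follows since $q_1$ commutes with $\chi(H'/N)$ and, by (b), $\|q_1\psi_N(0)\|^2=\Tr\big(q\gamma_N^{(1)}(0)\big)\to0$.

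For the third, note that $q_2\Psi$ is symmetric in $x_1,x_3,\dots,x_N$ and that $H'\geqslant\sum_{j\geqslant3}h_j$. Splitting $1=\Pi+(1-\Pi)$, we find
\[
(N-2)\langle q_2\Psi,h_1q_2\Psi\rangle\leqslant\langle q_2\Psi,H'q_2\Psi\rangle
\leqslant2KN\alpha+\|H'\Psi\|\,\|(1-\Pi)\Psi\|.
\]
The operators $h_1+h_2$ and $H'$ are nonnegative and act in different variables. Hence $\|H'\Psi\|\leqslant\|H_0\Psi\|\leqslant2KN+\|B\|\leqslant CN$, and the first claim completes the proof.
\end{proof}

The next estimate is the many-body counterpart of $\||u|^2f\|\leqslant C\|\nabla u\|^2\|\nabla f\|$.

\begin{proposition}\label{prop:field}
If $f\in L^2(\R^{3N})$ and $\nabla_1f\in L^2$, then $\|\Pi W(x_1)f\|\leqslant C\|\nabla_1f\|$.
\end{proposition}

\begin{proof}
By the inequalities of H\"older and Sobolev, for $G\geqslant0$,
\begin{equation}\label{eq:Sobolev}
\int_{\R^3}G|g|^2\,dx\leqslant C\|G\|_{3/2}\int_{\R^3}|\nabla g|^2\,dx .
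\end{equation}
Let $Y=1+\|W\|_3$. This is a function of $X=(x_3,\dots,x_N)$, bounded for each $N$. Applying \eqref{eq:Sobolev} in $x_1$ gives $\|Y^{-1}W(x_1)f\|\leqslant C\|\nabla_1f\|$. So it suffices to show that $\|\Pi Y\|=\|Y\Pi\|\leqslant C$ on $L^2(dX)$. Below, $i$ and $j$ run from $3$ to $N$.

Put $v=V_N/N$, $W_j=W-v(\cdot-x_j)$ and $Y_j=1+\|W_j\|_3$. Then $W_j$ and $Y_j$ do not depend on $x_j$, and $1\leqslant Y_j\leqslant Y$. We have
\[
\|W\|_3^3=\sum_j\int v(x-x_j)W(x)^2\,dx\leqslant2N\|v\|_3^3+2\sum_j(v*W_j^2)(x_j),
\]
where $N\|v\|_3^3=N^{6\beta-2}\|V\|_3^3\leqslant C$. Thus $Y^3\leqslant C+C\sum_j(v*W_j^2)(x_j)$. For $n=1,2$, division by $Y^{3-n}$ gives
\[
Y^n\leqslant C+C\sum_jY_j^{n-3}(v*W_j^2)(x_j).
\]
By Young's inequality, $\|v*W_j^2\|_{3/2}\leqslant b_0N^{-1}Y_j^2$. We apply \eqref{eq:Sobolev} in $x_j$ to the $j$th term and obtain
\[
\|Y^{n/2}g\|^2\leqslant C\|g\|^2+\frac CN\sum_j\|Y^{(n-1)/2}\nabla_jg\|^2,\qquad n=1,2.
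\]
Let $g\in H^2(dX)$. Use the case $n=2$ for $g$, and then the case $n=1$ for each $\nabla_jg$. The result is
\begin{equation}\label{eq:Y}
\|Yg\|^2\leqslant C\Big(\|g\|^2+\frac1N\sum_j\|\nabla_jg\|^2+\frac1{N^2}\sum_{i,j}\|\nabla_i\nabla_jg\|^2\Big)
\leqslant C\Big\|\Big(1-\frac{\triangle_X}{2N}\Big)g\Big\|^2 .
\end{equation}

Finally, $H'$ is $-\frac12\triangle_X$ plus a nonnegative potential. The Trotter product formula therefore gives $|e^{-sH'/N}g|\leqslant e^{s\triangle_X/(2N)}|g|$ almost everywhere, for $s>0$ and $g\in L^2(dX)$. Integrating against $e^{-s}ds$, we get
\[
\big|(1+H'/N)^{-1}g\big|\leqslant\Big(1-\frac{\triangle_X}{2N}\Big)^{-1}|g| .
\]
Multiplying by $Y$ and using \eqref{eq:Y}, we see that $\|Y(1+H'/N)^{-1}\|\leqslant C$. Hence $\|Y\Pi\|\leqslant C(1+2K)$.
\end{proof}

\section{Proof of Theorem \ref{thm:cutoff}}

We estimate $\alpha$ together with the interaction energy of a pair of excited particles,
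\[
D(t)=\|V_{12}^{1/2}\,\Xi(t)\|^2,\qquad\text{where}\quad \Xi=\Pi q_1q_2\Psi .
\]

\medskip\noindent\textbf{Step I.}
We record the equations of motion, conjugated by the unperturbed flow so that no question of domains arises. Let $U=b_0|\phi|^2$. Since $\phi\in C(\R;L^6)$, we have $U\phi\in C(\R;L^2)$. So $e^{ith}\phi$ is $C^1$ in $L^2$, and $i\partial_t(e^{ith}\phi)=e^{ith}U\phi$. Put
\[
L=|\phi\rangle\langle U\phi|-|U\phi\rangle\langle\phi|,\qquad \|L\|\leqslant2b_0\|\phi\|_6^3\leqslant C .
\]
Then, for $j=1,2$,
\begin{equation}\label{eq:motion}
i\partial_t\big(e^{itH_0}q_je^{-itH_0}\big)=e^{itH_0}L_je^{-itH_0},\qquad
i\partial_t\big(e^{itH_0}\Psi\big)=e^{itH_0}B\Psi .
\end{equation}
Both derivatives exist and are continuous in norm. In particular, $\alpha$ is $C^1$.

\medskip\noindent\textbf{Step II.}
The time integral of $D$ is controlled by $\alpha$.

\begin{theorem}[Main Auxiliary Theorem]\label{thm:spacetime}
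For $t\in[0,T]$,
\[
\int_0^tD(s)\,ds\leqslant C\alpha(t)+C\int_0^t\alpha(s)\,ds+o(1).
\]
\end{theorem}

The proof is in Section~\ref{sec:spacetime}.

\medskip\noindent\textbf{Step III.}
In the other direction, $D$ controls the growth of $\alpha$.

\begin{theorem}\label{thm:count}
For almost every $t\in[0,T]$,
\[
|\alpha'|\leqslant Cm^2\big(\alpha+o(1)\big)+Cm\sqrt{\alpha D}.
\]
\end{theorem}

The proof is in Section~\ref{sec:count}.

\medskip\noindent\textbf{Step IV.}
Integrate Theorem~\ref{thm:count}, using \eqref{eq:m}, $\alpha(0)=o(1)$, and $Cm\sqrt{\alpha D}\leqslant\theta D+C_\theta m^2\alpha$ for $\theta>0$. This gives
\[
\alpha(t)\leqslant\theta\int_0^tD\,ds+C_\theta\int_0^tm^2\alpha\,ds+o(1).
\]
Insert Theorem~\ref{thm:spacetime}, and fix $\theta$ so small that the coefficient of $\alpha(t)$ on the right is at most $1/2$. Since $m\geqslant1$,
\[
\alpha(t)\leqslant C\int_0^tm^2\alpha\,ds+o(1).
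\]
Gronwall's inequality now yields $\sup_{[0,T]}\alpha\leqslant o(1)\exp\big(C\int_0^Tm^2\,ds\big)$. By \eqref{eq:m}, this proves Theorem~\ref{thm:cutoff}.\qed

\section{The Counting Estimate (Proof of Theorem \ref{thm:count})}\label{sec:count}

By \eqref{eq:motion}, $\alpha'=2\Imag\langle q_1\Psi,(L_1+B)\Psi\rangle$. Here $qL=-qUp$, the number $\langle q_1\Psi,Bq_1\Psi\rangle$ is real, and $q_1W(x_2)p_1=0$. The symmetry of $\Psi$ in $x_2,\dots,x_N$ then gives
\[
\alpha'=2\Imag\langle q_1\Psi,Zp_1\Psi\rangle,\qquad Z=\tfrac{N-1}NV_{12}-U(x_1).
\]
Inserting $1=p_2+q_2$ on both sides of $Z$, we get $\alpha'=2\Imag(I+II+III+IV)$, where
\begin{align*}
I&=\langle q_1p_2\Psi,Zp_1p_2\Psi\rangle,& II&=\langle q_1p_2\Psi,Zp_1q_2\Psi\rangle,\\
III&=\langle q_1q_2\Psi,Zp_1p_2\Psi\rangle,& IV&=\langle q_1q_2\Psi,Zp_1q_2\Psi\rangle.
\end{align*}
Since $p_2q_2=0$, the potential $U(x_1)$ does not contribute to $II$ or $III$. For $i\neq j$ we have $p_jV_{ij}p_j=(V_N*|\phi|^2)(x_i)\,p_j$, and hence
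\begin{equation}\label{eq:Vp}
\|V_{ij}^{1/2}p_j\|^2\leqslant b_0m^2 .
\end{equation}

\subsection{Estimate of $I$ and $II$}

The same identity gives
\[
|I|\leqslant\big\|\tfrac{N-1}NV_N*|\phi|^2-b_0|\phi|^2\big\|_3\,\|\phi\|_6=o(1).
\]
Indeed, as $\beta>0$, we have $V_N*g\to b_0g$ in $L^3$ uniformly for $g$ in a compact subset of $L^3$, and $\{|\phi(t)|^2:0\leqslant t\leqslant T\}$ is such a set. By \eqref{eq:Vp},
\[
|II|\leqslant\|V_{12}^{1/2}p_2q_1\Psi\|\,\|V_{12}^{1/2}p_1q_2\Psi\|\leqslant b_0m^2\alpha .
\]

\subsection{Estimate of $III$}

Let $g_j=q_jV_{1j}p_1p_j\Psi$. By symmetry, $III=\langle q_1\Psi,N^{-1}\sum_{j=2}^Ng_j\rangle$. From \eqref{eq:Vp} we have $\|g_j\|^2\leqslant b_0m^2\|V_N\|_\infty$. For distinct $i,j\geqslant2$, commuting operators which act in different variables gives
\begin{align*}
\langle g_i,g_j\rangle&=\langle V_{1i}p_1p_iq_j\Psi,\ V_{1j}p_1p_jq_i\Psi\rangle\\
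&=\big\langle(V_{1i}^{1/2}p_i)(V_{1j}^{1/2}p_1)q_j\Psi,\ (V_{1j}^{1/2}p_j)(V_{1i}^{1/2}p_1)q_i\Psi\big\rangle .
\end{align*}
Thus $|\langle g_i,g_j\rangle|\leqslant b_0^2m^4\alpha$. By the Cauchy--Schwarz inequality and \eqref{eq:B},
\[
|III|\leqslant\alpha^{1/2}\big(b_0^2m^4\alpha+b_0m^2N^{-1}\|V_N\|_\infty\big)^{1/2}\leqslant Cm^2\big(\alpha+o(1)\big).
\]

\subsection{Estimate of $IV$}

The contribution of $U(x_1)$ is at most $b_0m^2\alpha$ in modulus. Since $\Pi$ commutes with $V_{12}p_1q_2$,
\[
\langle q_1q_2\Psi,V_{12}p_1q_2\Psi\rangle=\langle\Xi,V_{12}p_1q_2\Psi\rangle+\langle q_1q_2\Psi,V_{12}p_1q_2(1-\Pi)\Psi\rangle .
\]
By \eqref{eq:Vp}, the two terms on the right are bounded in modulus by
\[
Cm\sqrt{\alpha D}\qquad\text{and}\qquad Cm\,\|V_{12}^{1/2}q_1q_2\Psi\|\,\|(1-\Pi)\Psi\| .
\]
Symmetry gives $\frac{N-1}2\|V_{12}^{1/2}\Psi\|^2\leqslant\langle\Psi,H_N\Psi\rangle\leqslant2KN$. Together with $q_1q_2=1-p_1-p_2q_1$ and \eqref{eq:Vp}, this shows that $\|V_{12}^{1/2}q_1q_2\Psi\|\leqslant Cm$. The second bound is therefore at most $m^2o(1)$, by \eqref{eq:energy}. Adding the four estimates proves Theorem~\ref{thm:count}.\qed

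\section{The Space-Time Bound for an Excited Pair (Proof of Theorem \ref{thm:spacetime})}\label{sec:spacetime}

We use the following linear estimate for one particle. It is proved in the Appendix.

\begin{lemma}\label{lem:smoothing}
Let $u,F\in C([0,t];L^2(\R^3))$, with $\sup_s\|Su(s)\|<\infty$. Suppose that $i\partial_su=hu+F$ in the sense of Duhamel's formula. Then, for almost every $x\in\R^3$,
\[
\int_0^t|u(s,x)|^2ds\leqslant CM,\qquad
M:=\|Su(0)\|^2+\|Su(t)\|^2+\int_0^t\big(\|Su\|^2+\|F\|^2\big)ds,
\]
where $C$ depends only on $Q$.
\end{lemma}

By \eqref{eq:motion} and the product rule,
\[
i\partial_s\big(e^{isH_0}\Xi\big)=e^{isH_0}F,\qquad F=\Pi\,(L_1q_2+L_2q_1+q_1q_2B)\Psi .
\]
We have $\Pi q_1q_2W(x_1)=q_1\Pi W(x_1)q_2$, and likewise with $1$ and $2$ exchanged. By symmetry, Proposition~\ref{prop:field} and \eqref{eq:B},
\[
\|F\|\leqslant2\|L\|\,\|q_2\Psi\|+2\|\Pi W(x_1)q_2\Psi\|+N^{-1}\|V_N\|_\infty\leqslant C\|S_1q_2\Psi\|+o(1).
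\]
Writing $q_1=1-p_1$, we also have
\[
\|S_2\Xi\|=\|S_1\Xi\|\leqslant\|S_1q_2\Psi\|+\|S\phi\|\,\|q_2\Psi\|\leqslant C\|S_1q_2\Psi\| .
\]
Put $\mathcal E=\|S_1\Xi\|^2+\|S_2\Xi\|^2$. The last two bounds and \eqref{eq:energy} give
\begin{equation}\label{eq:small}
\mathcal E(s)+\|F(s)\|^2\leqslant C\alpha(s)+o(1).
\end{equation}

Now make the orthogonal change of variables $y=(x_1-x_2)/\sqrt2$, $y'=(x_1+x_2)/\sqrt2$. Since the trap is quadratic, $h_1+h_2=h_y+h_{y'}$. So $H_0=h_y+A$, where $A=h_{y'}+H'$ acts in $(y',X)$. The unitary operator $e^{isA}$ commutes with $h_y$ and with $V_{12}=V_N(\sqrt2y)$. Expand
\[
e^{isA}\Xi(s)=\sum_\ell u_\ell(s,y)\,e_\ell,\qquad e^{isA}F(s)=\sum_\ell F_\ell(s,y)\,e_\ell
\]
in an orthonormal basis $(e_\ell)$ of $L^2(dy'dX)$. Then $i\partial_su_\ell=hu_\ell+F_\ell$, and
\[
D=\sum_\ell\int V_N(\sqrt2y)|u_\ell|^2dy,\qquad
\sum_\ell\|Su_\ell\|^2\leqslant\mathcal E,\qquad
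\sum_\ell\|F_\ell\|^2=\|F\|^2 .
\]
Apply Lemma~\ref{lem:smoothing} to $u_\ell$, integrate against $V_N(\sqrt2y)\,dy$, and sum over $\ell$. As $\|V_N\|_1=b_0$, we obtain
\[
\int_0^tD\,ds\leqslant Cb_0\Big(\mathcal E(0)+\mathcal E(t)+\int_0^t\big(\mathcal E+\|F\|^2\big)ds\Big).
\]
Theorem~\ref{thm:spacetime} follows from \eqref{eq:small} and $\alpha(0)=o(1)$.\qed

\section{Conclusion}

We have derived the 3D cubic NLS with a quadratic trap from asymptotic factorization and bounded energy per particle, by estimating the two scalar quantities $\alpha$ and $D$. One application of a linear smoothing estimate takes the place of the iterated Duhamel expansions in \cite{Chen}. The trap is a lower order term in that estimate, so no lens transform is needed and anisotropic traps require no extra work. The restriction $\beta<1/3$ is used in \eqref{eq:B} and in the bound on $N\|v\|_3^3$ in Proposition~\ref{prop:field}. We make no claim for larger $\beta$, or for initial data whose limit is not factorized.

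\section{Appendix: Proof of Lemma \ref{lem:smoothing}}

Extend $u$ to all times by
\[
u(s)=e^{s}e^{-ish}u(0)\quad(s<0),\qquad u(s)=e^{-(s-t)}e^{-i(s-t)h}u(t)\quad(s>t).
\]
Set $F=iu$ for $s<0$ and $F=-iu$ for $s>t$. The extension of $u$ is continuous in $L^2$, so $i\partial_su=hu+F$ holds in distributions on $\R\times\R^3$. Moreover,
\[
\int_\R\big(\|Su\|^2+\|F\|^2\big)ds\leqslant M .
\]

Fix a smooth function which equals $1$ on the unit ball and vanishes outside the ball of radius $2$. Let $\eta$ be its translate centered at a point $z\in\R^3$, and put $f(s,x)=e^{isw(z)}\eta(x)u(s,x)$. Then
\[
\big(i\partial_s+\tfrac12\triangle\big)f=e^{isw(z)}\Big(\eta F+\big(w-w(z)\big)\eta u+\nabla\eta\cdot\nabla u+\tfrac12(\triangle\eta)u\Big).
\]
We have $w(z)-w(x)=Qx\cdot(z-x)+w(z-x)$ and $|Qx|^2\leqslant2\|Q\|w(x)$. Hence $|w-w(z)|\leqslant C(1+w)^{1/2}$ on the support of $\eta$, uniformly in $z$. It follows that $(i\partial_s+\frac12\triangle)f$ and $\nabla f$ have norms at most $CM^{1/2}$ in $L^2(\R\times\R^3)$. In terms of the space-time Fourier transform,
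\[
\iint\mu\,|\widehat f(\tau,\xi)|^2\,d\xi\,d\tau\leqslant CM,\qquad
\mu(\tau,\xi):=\big(\tau+\tfrac12|\xi|^2\big)^2+|\xi|^2 .
\]

Let $a=\sqrt{2|\tau|}$. For $\rho>0$ we have $|\tau/\rho+\rho/2|\geqslant|\rho^2-a^2|/(2\rho)\geqslant|\rho-a|/2$. Therefore, for every $\tau$,
\[
\int_{\R^3}\frac{d\xi}{\mu(\tau,\xi)}=4\pi\int_0^\infty\frac{d\rho}{1+(\tau/\rho+\rho/2)^2}
\leqslant4\pi\int_\R\frac{d\rho}{1+(\rho-a)^2/4}=8\pi^2 .
\]
By Plancherel's theorem in $s$, Fourier inversion in $x$, and the Cauchy--Schwarz inequality in $\xi$, for almost every $x$,
\[
\int_\R|f(s,x)|^2ds\leqslant C\int_\R\Big(\int_{\R^3}|\widehat f(\tau,\xi)|\,d\xi\Big)^2d\tau\leqslant CM .
\]
On the unit ball centered at $z$ we have $|f|=|u|$. Countably many such balls cover $\R^3$, and $C$ does not depend on $z$. This proves the lemma.\qed

\end{document}
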